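\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Lf}{\mathsf{L}_{\mathrm{free}}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\oc}{\mathord{!}}
\newcommand{\REL}{\mathsf{REL}}
\newcommand{\Sym}{\mathsf{Sym}}

\title{Tangent Categories from Differential Categories:\\ Biproducts Are Redundant, Equalizers Are Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

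\begin{document}
\maketitle

\begin{abstract}
Cockett, Lemay, and Lucyshyn-Wright proved that the coalgebras of a differential category form a tangent category, assuming finite biproducts in the base and coreflexive equalizers of coalgebras. Which of these assumptions is needed? We show that the first can be deleted, both from this theorem and from its representable version. The second cannot: in the category of sets and relations, the tangent functor on cofree coalgebras does not extend to any endofunctor of the coEilenberg-Moore category. Moreover, when idempotents split and the modality preserves coreflexive equalizers of $\oc(0)$-comodules, the equalizer assumption is equivalent to the existence of the expected tangent structure. None of these results requires negatives.
\end{abstract}

\section{Introduction}

Differential categories \cite{BCS06} axiomatize differentiation by means of a comonad $\oc$ on a monoidal category $\X$, whereas tangent categories \cite{Ros,CC} axiomatize the tangent bundle. The two notions were connected by Cockett, Lemay, and Lucyshyn-Wright \cite[Theorem 6.3]{CLL}: if $\X$ has finite biproducts and the coEilenberg-Moore category $\X^\oc$ has coreflexive equalizers, then $\X^\oc$ is a tangent category. They use the biproducts to build a dual numbers functor, and the equalizers to build its adjoint, which is the tangent functor.

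Subsequent work has kept these assumptions. Ikonicoff, Lanfranchi, and Lemay \cite{ILL} extended the theorem to Cartesian differential comonads, which are defined on categories with biproducts, and applied it to operads. Lemay and Sava \cite{LS} study derivations without biproducts, but assume them in order to obtain a tangent category. Reid \cite{Reid} gives a detailed treatment of $C^\infty$-rings, where all limits and colimits are available. As is pointed out in \cite[Section 4]{CLL}, there is an apparent obstacle to simply adjoining biproducts: the extension of a differential category to its biproduct completion, due to Blute, Cockett, Lemay, and Seely \cite[Section 7]{BCLS}, requires a monoidal modality.

Our main result, Theorem \ref{main}, is that \emph{for every differential category, if $\X^\oc$ has coreflexive equalizers then it is a finitely complete tangent category}. It is representable whenever the modality is monoidal (Theorem \ref{rep}). The proof rests on two observations. First, differentiation exhibits the relevant biproducts as retracts of tensor products. As a result, once idempotents are split, every differential category extends to its biproduct completion, whether or not its modality is monoidal (Theorem \ref{extend}). Second, coreflexive equalizers force the biproducts of coalgebras, formed in this extension, to lie in $\X$ already.

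One would like to discard the equalizers as well. Since every category has a trivial tangent structure, the meaningful question is whether the tangent structure of the coKleisli category \cite{BCS09,CC} always extends to all coalgebras. Theorem \ref{rel} gives a negative answer in one of the original examples of a differential category, that of sets and relations. There, even the tangent \emph{functor} has no extension. Finally, Theorem \ref{converse} is a converse to the main theorem. If idempotents split, then the existence of tangent bundles forces the category of $\oc(0)$-comodules, which for a monoidal modality is $\X$ itself, to have equalizers. If in addition $\oc$ preserves coreflexive equalizers of these comodules, then the remaining hypothesis of the main theorem is necessary as well as sufficient.

\medskip
\noindent\textbf{Conventions:} Composition is diagrammatic, so $fg$ means $f$ followed by $g$. The monoidal unit is $K$, the symmetry is $\tau$, and associators and unitors are omitted. \emph{Additive} means enriched in commutative monoids, with $\otimes$ additive in each variable. Biproducts have injections $\iota_i$ and projections $\pi_i$. All proofs are carried out in the dual setting of monads and algebras. We sometimes describe maps using variables: an equation such as $D(ab)=aD(b)+bD(a)$ denotes the evident equality of maps out of $A\otimes A$. Maps out of $K$ are treated as constants.

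\section{Codifferential Categories and Derivations}

We begin with the facts about derivations that we need. They are due to Blute, Lucyshyn-Wright, and O'Neill \cite{BLO}, and we include the short proofs of those that will be used in the absence of biproducts.

\begin{definition}
A \textbf{codifferential category} is an additive symmetric monoidal category $\X$ with a monad $(\sS,\mu,\eta)$, natural commutative monoid structures $(\sS M,\nabla,\su)$ preserved by $\mu$, and a natural transformation $\sd_M:\sS M\to \sS M\otimes M$ such that:
\begin{description}
\item[{[cd.1]}] $\su\sd=0$;
\item[{[cd.2]}] $\nabla\sd=(\sd\otimes1)(1\otimes\tau)(\nabla\otimes1)+(1\otimes\sd)(\nabla\otimes1)$;
\item[{[cd.3]}] $\eta\sd=\su\otimes1$;
\item[{[cd.4]}] $\mu\sd=\sd(\mu\otimes\sd)(\nabla\otimes1)$;
\item[{[cd.5]}] $\sd(\sd\otimes1)=\sd(\sd\otimes1)(1\otimes\tau)$.
\end{description}
A \textbf{differential category} is the opposite of a codifferential category, and its comonad is written $\oc$.
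\end{definition}

An \emph{algebra} will always mean an object $(A,\nu)$ of the Eilenberg-Moore category $\X^\sS$. It is a commutative monoid with multiplication $(\eta\otimes\eta)\nabla\nu$ and unit $\su\nu$, and algebra maps are monoid maps \cite[Section 2]{BLO}. We may therefore speak of $A$-modules. The \emph{canonical presentation} of $A$ is the coequalizer $\sS^2A\rightrightarrows\sS A\to A$ of $\mu_A$ and $\sS(\nu)$.

\begin{definition}
An \textbf{$\sS$-derivation} from an algebra $(A,\nu)$ to an $A$-module $(N,\alpha)$ is a map $D:A\to N$ such that $\nu D=\sd_A(\nu\otimes D)\alpha$. If the module structure is obtained by restriction along an algebra map $\varphi$, we call $D$ an $\sS$-derivation \textbf{along} $\varphi$.
\end{definition}

\begin{lemma}\label{der} In any codifferential category:
\begin{enumerate}
\item[(i)] Every $\sS$-derivation satisfies $D(1)=0$ and $D(ab)=aD(b)+bD(a)$.
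\item[(ii)] $\sS$-derivations are closed under finite sums, precomposition with algebra maps, and postcomposition with module maps.
\item[(iii)] For every $\sS M$-module $N$ and every map $h:M\to N$, there is a unique $\sS$-derivation $D:\sS M\to N$ with $\eta D=h$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), precompose the defining equation with $\su$ and with $(\eta\otimes\eta)\nabla$, and use [cd.1]--[cd.3]. Part (ii) follows from additivity and the naturality of $\sd$. For (iii), [cd.4] says that $\sd_M$ is an $\sS$-derivation. Hence so is $\sd(1\otimes h)\alpha$, which restricts to $h$ by [cd.3]. Conversely, any $\sS$-derivation on $\sS M$ satisfies
\[D=\sS(\eta)\mu D=\sS(\eta)\sd(\mu\otimes D)\alpha=\sd(1\otimes\eta D)\alpha.\qedhere\]
\end{proof}

Suppose that $\X$ has finite biproducts. For an $A$-module $N$, the \textbf{square-zero extension} $A\ltimes N$ is the algebra on $A\oplus N$ with structure map $\langle \sS(\pi_0)\nu,\ \sd(\sS(\pi_0)\nu\otimes\pi_1)\alpha\rangle$ \cite[Theorem 4.1]{BLO}. By this formula and naturality, $\langle\varphi,D\rangle:B\to A\ltimes N$ is an algebra map if and only if $\varphi$ is an algebra map and $D$ is an $\sS$-derivation along $\varphi$. In particular, $\pi_1$ is an $\sS$-derivation along $\pi_0$, so the multiplication is $(a,n)(a',n')=(aa',an'+a'n)$. It also follows that an algebra map $\varphi:A\to A'$ and a $\varphi$-linear map $N\to N'$ induce an algebra map $A\ltimes N\to A'\ltimes N'$.

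\section{Tangent Categories and Tangent Algebras}

A \textbf{tangent structure} consists of an endofunctor $\sT$, a projection $\sT\Rightarrow1$ whose fibre powers $\sT_n$ exist and are preserved by every $\sT^m$, and natural transformations called the sum, zero, vertical lift, and canonical flip. These satisfy certain equations, and the vertical lift is required to induce an equalizer $\sT_2\to\sT^2\rightrightarrows\sT$; see \cite{CC} for the details. A full subcategory closed under all the $\sT_n$ inherits the tangent structure. A tangent category is \textbf{representable} if it has finite products and each $\sT_n$ is right adjoint to a functor $-\times D_n$. We will verify the axioms only through the following two results.

\begin{theorem}[{\cite[Theorem 5.4 and its construction]{CLL}}]\label{dualnumbers}
If $\X$ is a codifferential category with finite biproducts, then $\X^\sS$ is a tangent category with tangent functor $\sW A=A\ltimes A$ and fibre powers $\sW_nA=A\ltimes A^{\oplus n}$. The canonical flip exchanges the middle two summands of $\sW^2A=A^{\oplus4}$.
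\end{theorem}

\begin{theorem}[{\cite[Proposition 5.17]{CC}}]\label{adjoint}
If every $\sT_n$ in a tangent category has a left adjoint, then the opposite category has a tangent structure whose tangent functor is given by the left adjoint of $\sT$.
\end{theorem}

The tangent structure that we are after can be specified without mentioning biproducts.

\begin{definition}
A \textbf{tangent algebra} of an algebra $A$ is an algebra $\sL A$ with an algebra map $j:A\to\sL A$ and an $\sS$-derivation $\partial:A\to\sL A$ along $j$, which is universal in the following sense. For every algebra map $\varphi:A\to G$ and every $\sS$-derivation $D:A\to G$ along $\varphi$, there is a unique algebra map $\theta:\sL A\to G$ with $j\theta=\varphi$ and $\partial\theta=D$. A tangent structure on $(\X^\sS)^{op}$ is \textbf{standard} if all tangent algebras exist and the tangent functor is given by the resulting functor $\sL$.
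\end{definition}

When $\X$ has finite biproducts, the universal property says that $\sL\dashv\sW$, so the tangent structure of \cite[Theorem 6.3]{CLL} is standard. In this case Lemma \ref{der}(iii) shows that a free algebra $\sS M$ always has the tangent algebra $\sS(M\oplus M)$. Write $\Lf$ for the resulting functor on the full subcategory of free algebras. The map $\Lf(\varphi)$ acts as $\varphi$ on the first copy of the generators, and as the total differential of $\varphi$ on the second. Thus $\Lf$ is the opposite of the usual tangent functor of the coKleisli category \cite{BCS09,CC}.

\begin{lemma}\label{standard}
Suppose that $\X$ has finite biproducts. An endofunctor $\sL$ of $\X^\sS$ is left adjoint to $\sW$ if and only if it extends $\Lf$, up to natural isomorphism, and sends canonical presentations to coequalizers.
\end{lemma}
\begin{proof}
A left adjoint has both properties. Conversely, they exhibit $\X^\sS(\sL A,G)$, naturally in $A$ and $G$, as the equalizer of $\X^\sS(\sS A,\sW G)\rightrightarrows\X^\sS(\sS^2A,\sW G)$, which is $\X^\sS(A,\sW G)$.
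\end{proof}

\section{Biproducts and Codifferential Categories}\label{bipsec}

In this section we show that every codifferential category embeds in one with finite biproducts. Assume first that idempotents split in $\X$.

Splitting the zero endomorphism of $K$ gives a zero object, and $R:=\sS(0)$ is then the initial algebra. Write $\kappa_A:R\to A$ for the unique algebra map. Every module over an algebra is thereby an $R$-module, and all algebra maps are $R$-linear. \emph{Every $\sS$-derivation $D$ is $R$-linear as well}: indeed $\kappa_AD=0$ by Lemma \ref{der}(iii), so the claim follows from the Leibniz rule.

Let $\so_M:\sS M\to R$ be the image under $\sS$ of $M\to0$. If $M$ is an $R$-module, let $\lambda_M:\sS M\to M$ be the $\sS$-derivation along $\so_M$ that extends $1_M$. These maps extract the constant term and the linear term, and they satisfy
\begin{equation}\label{terms}
\su_M\so_M=\su_0,\qquad \eta_M\so_M=0,\qquad \su_M\lambda_M=0,\qquad\eta_M\lambda_M=1.
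\end{equation}

\begin{proposition}\label{modbip}
If idempotents split in $\X$, then any two $R$-modules have a biproduct in $\X$.
\end{proposition}
\begin{proof}
For $R$-modules $M$ and $N$, define maps into and out of $\sS M\otimes\sS N$ by
\begin{align*}
i_0&=\eta_M\otimes\su_N, & p_0&=(\lambda_M\otimes\so_N)\tau\alpha_M,\\
i_1&=\su_M\otimes\eta_N, & p_1&=(\so_M\otimes\lambda_N)\alpha_N.
\end{align*}
By \eqref{terms}, we have $i_0p_0=1_M$, $i_1p_1=1_N$, $i_0p_1=0$, and $i_1p_0=0$. Hence $e=p_0i_0+p_1i_1$ is idempotent. Split it as $e=rs$ with $sr=1$, and put $\iota_k=i_kr$ and $\pi_k=sp_k$. Then $\iota_k\pi_l=i_kep_l=i_kp_l$ and $\pi_0\iota_0+\pi_1\iota_1=ser=1$.
\end{proof}

The \textbf{biproduct completion} $\mathsf{Mat}(\X)$ has finite lists of objects as its objects and matrices as its maps. It is an additive symmetric monoidal category containing $\X$ as a full subcategory.

\begin{theorem}\label{extend}
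Let $\X$ be a codifferential category in which idempotents split. Then its codifferential structure extends to $\Y=\mathsf{Mat}(\X)$, and the inclusion induces an equivalence $\X^\sS\simeq\Y^\sS$. In particular, $\X^\sS$ is a tangent category with tangent functor $\sW$.
\end{theorem}
\begin{proof}
Replace $\X$ by its closure under isomorphisms in $\Y$. It is then closed under retracts in $\Y$. For an algebra $A$ and an object $Y=\bigoplus_iM_i$ of $\Y$, the object $A\otimes Y=\bigoplus_iA\otimes M_i$ lies in $\X$ by Proposition \ref{modbip}.

\emph{The modality.} Fix $Y$ and put $P=R\otimes Y\in\X$. A map $h$ from $Y$ to an $R$-module has a unique $R$-linear extension $h^\sharp$ to $P$, so that $(\su_0\otimes1)h^\sharp=h$. Thus the functor $\Y(Y,-)$ on $\X^\sS$ is a natural retract of $\X(P,-)\cong\X^\sS(\sS P,-)$. Idempotents split in $\X^\sS$, so this functor is represented by an algebra $\sS Y\in\X^\sS$ and a map $\eta_Y:Y\to\sS Y$. Define algebra maps $r:\sS P\to\sS Y$ and $s:\sS Y\to\sS P$ by
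\begin{equation}\label{rs}
\eta_Pr=\eta_Y^\sharp,\qquad \eta_Ys=(\su_0\otimes1)\eta_P.
\end{equation}
Then $sr=1$.

For $Y\in\X$ we choose the given free algebra as the representing object. We have constructed a left adjoint to $\X^\sS\to\Y$, and its monad extends $\sS$. Each $\sS Y$, being an algebra, is a commutative monoid. All the maps $\sS(k)$ and $\mu_Y$ are algebra maps, and so preserve these monoid structures. The carrier of an algebra for the extended monad is a retract of some $\sS Y$, so it lies in $\X$. Hence the two monads have the same algebras.

\emph{Derivations on $\sS Y$.} We claim that Lemma \ref{der}(iii) holds for $Y$ and any $\sS Y$-module $N$ in $\X$. Given $h:Y\to N$, let $D':\sS P\to N$ be the $\sS$-derivation along $r$ with $\eta_PD'=h^\sharp$. Then $sD'$ is an $\sS$-derivation and $\eta_YsD'=h$. If $D$ is any $\sS$-derivation with $\eta_YD=h$, then $R$-linearity gives $\eta_PrD=\eta_Y^\sharp D=h^\sharp$. Hence $rD=D'$, and so $D=sD'$.

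\emph{The deriving transformation.} Since $\sS Y\otimes Y$ lies in $\X$, there is a unique $\sS$-derivation $\sd_Y:\sS Y\to\sS Y\otimes Y$ with $\eta_Y\sd_Y=\su\otimes1$. For $Y\in\X$ it is the given one. For $k:Y\to Y'$, both $\sS(k)\sd_{Y'}$ and $\sd_Y(\sS(k)\otimes k)$ are $\sS$-derivations along $\sS(k)$ extending $\su\otimes k$, so $\sd$ is natural. Axioms [cd.1] and [cd.2] hold by Lemma \ref{der}(i), and [cd.3] holds by definition. Axiom [cd.4] is the statement that $\sd_Y$ is an $\sS$-derivation, because $\mu_Y$ is the structure map of $\sS Y$. Axiom [cd.5] is checked in Appendix \ref{app}.

The last assertion now follows from Theorem \ref{dualnumbers}.
\end{proof}

Now let $\X$ be an arbitrary codifferential category, with idempotent splitting $\mathsf{Kar}(\X)$. Put $\sS(M,e)=(\sS M,\sS e)$ and $(M,e)\otimes(N,e')=(M\otimes N,e\otimes e')$. The structural natural transformations extend uniquely to $\mathsf{Kar}(\X)$. They still satisfy the axioms, since every object is a retract of an object of $\X$. Theorem \ref{extend} therefore embeds $\X$ fully in the codifferential category $\mathsf{Mat}(\mathsf{Kar}(\X))$, preserving all of the structure.

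\section{Tangent Structure without Biproducts}

We can now prove the main theorem. Let $\X$ be any codifferential category and let $\Y=\mathsf{Mat}(\mathsf{Kar}(\X))$. We again regard $\X$ as closed under isomorphisms in $\Y$, so that $\X^\sS$ is the full subcategory of $\Y^\sS$ on the algebras whose carrier lies in $\X$.

Splitting idempotents may create new algebras, and we do not know that $\Y^\sS$ inherits reflexive coequalizers from $\X^\sS$. So we cannot simply apply \cite[Theorem 6.3]{CLL} to $\Y$. We show instead that $\X^\sS$ is closed under the functors $\sW_n$. The use of reflexive pairs of free algebras to construct colimits and adjoints follows Linton \cite{Lin} and Johnstone \cite{Joh}.

\begin{proposition}\label{closed}
Suppose that $\X^\sS$ has reflexive coequalizers. Then:
\begin{enumerate}
\item[(i)] $\sS Y$ lies in $\X^\sS$ for every $Y\in\Y$, and every parallel pair of algebra maps between such algebras has a coequalizer in $\X^\sS$;
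\item[(ii)] $\X^\sS$ has finite colimits;
\item[(iii)] $\X^\sS$ is reflective in $\Y^\sS$;
\item[(iv)] $\X$ contains all finite biproducts of carriers of algebras in $\X^\sS$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The algebra $\sS Y$ is a retract of $\sS^2Y$, by way of $\sS(\eta)$ and $\mu$. Its carrier lies in $\mathsf{Kar}(\X)$, and so is a retract of some $Z\in\X$. Thus \emph{every free algebra of $\Y^\sS$ is a retract, as an algebra, of $\sS Z$ for some $Z\in\X$}.

Let $f,g:\sS P\to\sS Y$ be algebra maps with $P,Y\in\Y$, and suppose for the moment that $\sS Y\in\X^\sS$. Choose $Z\in\X$ and an algebra map $r:\sS Z\to\sS(Y\oplus P)$ with a section $s$ in $\Y^\sS$. As $\sS(Y\oplus P)$ is the coproduct of $\sS Y$ and $\sS P$ in $\Y^\sS$, we may form the pair
\[r[1,f],\ r[1,g]:\sS Z\longrightarrow\sS Y.\]
This pair lies in $\X^\sS$ and has the common section $\sS(\iota_0)s$. A map coequalizes it if and only if it coequalizes $f$ and $g$. So there is a universal map from $\sS Y$ to an object of $\X^\sS$ that coequalizes $f$ and $g$.

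Apply this with $P=Y\in\X$ to the identity and an idempotent algebra map. The coequalizer of such a pair splits the idempotent. Hence $\X^\sS$ contains all retracts of its free algebras, and so it contains every $\sS Y$. The temporary supposition therefore always holds.

(ii) The initial object is $\sS(0)$. The coproduct of $A$ and $B$ is the coequalizer, supplied by (i), of the pair $\sS(\sS A\oplus\sS B)\rightrightarrows\sS(A\oplus B)$ obtained from their canonical presentations. Any pair $f,g:A\to B$ has the same coequalizer as the reflexive pair $[1,f],[1,g]:B+A\to B$.

(iii) Let $A\in\Y^\sS$. By (i), the pair $\sS^2A\rightrightarrows\sS A$ has a coequalizer $\bar A$ in $\X^\sS$. Then $\X^\sS(\bar A,G)\cong\Y^\sS(A,G)$, naturally in $G\in\X^\sS$.

(iv) The category $\Y^\sS$ has finite products, and they are carried by the biproducts of the carriers. A full reflective subcategory that is closed under isomorphisms is closed under all limits that exist in the ambient category. So these products lie in $\X^\sS$, and their carriers lie in $\X$.
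\end{proof}

\begin{proposition}\label{leftadj}
Suppose that $\X^\sS$ has reflexive coequalizers. Then each $\sW_n$ restricts to an endofunctor of $\X^\sS$, and this endofunctor has a left adjoint.
\end{proposition}
\begin{proof}
Membership in $\X^\sS$ depends only on the carrier. The carrier of $\sW_nA$ is $A^{\oplus(n+1)}$, so the first claim follows from Proposition \ref{closed}(iv). For $M\in\X$ we have, naturally in $G\in\X^\sS$,
\[\X^\sS(\sS M,\sW_nG)\cong\X(M,G)^{n+1}\cong\X^\sS(\sS(M^{\oplus(n+1)}),G).\]
For any $A\in\X^\sS$, the functor $\X^\sS(A,\sW_n-)$ is the equalizer of
\[\X^\sS(\sS A,\sW_n-)\rightrightarrows\X^\sS(\sS^2A,\sW_n-).\]
By the Yoneda lemma, this pair is induced by a pair of algebra maps $\sS((\sS A)^{\oplus(n+1)})\rightrightarrows\sS(A^{\oplus(n+1)})$. Their coequalizer exists by Proposition \ref{closed}(i), and it represents $\X^\sS(A,\sW_n-)$.
\end{proof}

\begin{theorem}\label{main}
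If the coEilenberg-Moore category of a differential category has coreflexive equalizers, then it is a finitely complete tangent category. Its tangent structure is standard, and its tangent functor preserves limits.
\end{theorem}
\begin{proof}
We prove the dual statement. By Theorem \ref{dualnumbers}, $\Y^\sS$ is a tangent category. By Proposition \ref{leftadj}, its tangent structure restricts to $\X^\sS$, where Theorem \ref{adjoint} applies. The left adjoint of $\sW$ preserves colimits. It gives the tangent algebras, since $\sS$-derivations between objects of $\X$ are the same in $\X$ as in $\Y$. Finite colimits exist by Proposition \ref{closed}(ii).
\end{proof}

Biproducts can also be removed from \cite[Theorem 6.4]{CLL}. Recall that the modality is \textbf{monoidal} if $\oc$ is a symmetric monoidal comonad whose comonoid structure maps are both monoidal transformations and coalgebra maps. In dual terms, $K$ is then the initial algebra and $A\otimes B$ is the coproduct of the algebras $A$ and $B$. The copairing of $\varphi$ and $\psi$ is $a\otimes b\mapsto\varphi(a)\psi(b)$ \cite{Sch}.

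\begin{theorem}\label{rep}
If a differential category has a monoidal modality and its coEilenberg-Moore category has coreflexive equalizers, then the latter is a representable tangent category.
\end{theorem}
\begin{proof}
By Proposition \ref{leftadj}, $\sW_nK$ lies in $\X^\sS$. The copairing of $\iota_0:A\to\sW_nA$ with the image under $\sW_n$ of the unit $K\to A$ is a natural algebra map $A\otimes\sW_nK\to\sW_nA$. Its underlying map is the distributivity isomorphism $A\otimes K^{\oplus(n+1)}\cong A^{\oplus(n+1)}$. So, in the opposite category, $\sT_n$ is right adjoint to $-\times\sW_nK$.
\end{proof}

\begin{example} The hypotheses of these theorems do not imply that $\X$ has all finite biproducts.
\begin{enumerate}
\item Take the full subcategory of abelian groups consisting of $\mathbb Z$ and the rational vector spaces, with $\sS M=\mathbb Q\otimes\Sym(M)$ and polynomial differentiation. Its algebras are the commutative $\mathbb Q$-algebras. Idempotents split, but $\mathbb Z\oplus\mathbb Z$ is missing.
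\item Take the full subcategory consisting of the torsion groups and the additive groups of commutative rings, with $\sS=\Sym$. Its algebras are the commutative rings, and Theorem \ref{rep} applies to its opposite. The biproduct $\mathbb Q\oplus\mathbb Q/\mathbb Z$ is missing, because a ring with divisible additive group is a $\mathbb Q$-algebra.
\end{enumerate}
\end{example}

\section{The Relational Model}

We next show that the remaining hypothesis of Theorem \ref{main} cannot be deleted, even if we allow tangent structures that are not standard.

Let $\mathcal R$ be a complete commutative semiring, that is, one with sums of arbitrary families over which multiplication distributes. In such a semiring a sum vanishes only if every term does: if $a+b=0$, then $a=a+\sum_{\mathbb N}(a+b)=\sum_{\mathbb N}(a+b)=0$. Let $\REL_{\mathcal R}$ be the category of sets and $\mathcal R$-valued matrices. It is a differential category with biproducts and a monoidal modality given by finite multisets; see \cite{LMMP} and \cite[Section 6]{Lem}. The Boolean semiring gives the category $\REL$ of sets and relations \cite{BCS06}.

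By transposing matrices, we regard $\REL_{\mathcal R}$ as a codifferential category. Then $\sS X$ is the set of monomials in $X$, and an algebra map $\varphi:\sS X\to\sS Y$ substitutes a formal power series $\varphi(x)$ for each variable $x\in X$. Writing $\dot x$ for the second copy of $x$ in $X\oplus X$, we have
\[\Lf(\varphi):\qquad x\mapsto\varphi(x),\qquad \dot x\mapsto\sum_{y\in Y}\frac{\partial\varphi(x)}{\partial y}\,\dot y.\]
By taking graphs of functions, every ordinary commutative monoid becomes an algebra, and every homomorphism becomes an algebra map. The obstruction comes from the monoid of the cone over a square.

\begin{theorem}\label{rel}
Let $\mathcal R$ be a nonzero complete commutative semiring in which $a^2=0$ implies $a=0$. No endofunctor of the coEilenberg-Moore category of $\REL_{\mathcal R}$ restricts on cofree coalgebras, up to natural isomorphism, to the coKleisli tangent functor. In particular, no tangent structure on $\REL^\oc$ extends that of the coKleisli category.
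\end{theorem}
\begin{proof}
Let $i,j$ range over $\{1,2\}$, and write $i'=3-i$. Let $P$ be the submonoid of the free commutative monoid on $a_1,a_2,b_1,b_2$ generated by the four products $a_ib_j$. Consider the homomorphisms
\[\sS\{s\}\overset{k_1}{\underset{k_2}{\rightrightarrows}}\sS\{x_{ij}\}\xrightarrow{\ \rho\ }P\xrightarrow{\ \sigma\ }\sS\{a_i,b_j\}\overset{h_1}{\underset{h_2}{\rightrightarrows}}\sS\{a_i,b_j,t\}.\]
Here $k_1(s)=x_{11}x_{22}$, $k_2(s)=x_{12}x_{21}$, $\rho(x_{ij})=a_ib_j$, and $\sigma$ is the inclusion. The map $h_1$ sends $a_i$ to $ta_i$ and fixes $b_j$, while $h_2$ fixes $a_i$ and sends $b_j$ to $tb_j$. Then $k_1\rho=k_2\rho$ and $\sigma h_1=\sigma h_2$.

Suppose that an endofunctor extends $\Lf$, and let $Q$ be the set carrying its value at $P$. The images of $\rho$ and $\sigma$ give matrices $\phi$ into $Q$ and $\psi$ out of $Q$ such that
\begin{equation}\label{three}
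\Lf(k_1)\phi=\Lf(k_2)\phi,\qquad \psi\Lf(h_1)=\psi\Lf(h_2),\qquad \phi\psi=\Lf(\rho\sigma).
\end{equation}
Put $A_i=\dot a_ia_{i'}b_1b_2$ and $B_j=a_1a_2\dot b_jb_{j'}$. Define functions $Q\to\mathcal R$ by the matrix entries
\[v_{ij}(e)=\phi(\dot x_{ij}x_{i'j'},e),\qquad\alpha_i(e)=\psi(e,A_i),\qquad\beta_j(e)=\psi(e,B_j).\]
The row $\dot s$ of the first equation in \eqref{three} gives
\[v_{11}+v_{22}=v_{12}+v_{21}.\]
The monomial $t\dot ta_1a_2b_1b_2$ occurs with coefficient $1$ in the images of $A_1$ and $A_2$ under $\Lf(h_1)$, and it occurs in the image of no other monomial. The same holds for $B_1$ and $B_2$ under $\Lf(h_2)$. So this column of the second equation gives
\[\alpha_1+\alpha_2=\beta_1+\beta_2.\]
Finally, $\Lf(\rho\sigma)$ sends $\dot x_{ij}x_{i'j'}$ to $A_i+B_j$. The third equation therefore gives
\[\sum_{e\in Q}v_{ij}(e)\alpha_i(e)=1,\qquad v_{ij}\alpha_{i'}=0,\qquad v_{ij}\beta_{j'}=0.\]
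The last two identities hold pointwise, because the corresponding sums over $Q$ vanish. Computing pointwise, we obtain
\begin{align*}
v_{11}^2\alpha_1&=v_{11}(v_{11}+v_{22})\alpha_1=v_{11}(v_{12}+v_{21})\alpha_1=v_{11}v_{12}\alpha_1\\
&=v_{11}v_{12}(\alpha_1+\alpha_2)=v_{11}v_{12}(\beta_1+\beta_2)=0.
\end{align*}
Thus $(v_{11}\alpha_1)^2=0$, and so $v_{11}\alpha_1=0$. This contradicts $\sum_ev_{11}(e)\alpha_1(e)=1$.
\end{proof}

\begin{example}
Besides the Boolean semiring, the theorem covers $\mathbb N\cup\{\infty\}$, the extended nonnegative reals, and the tropical semiring. By Theorem \ref{main}, none of the corresponding coEilenberg-Moore categories has coreflexive equalizers. Splitting idempotents does not help. If $Q$ is only a retract of a set, we compose $\phi$ with the section and $\psi$ with the retraction, and \eqref{three} still holds.
\end{example}

\section{Equalizers from Tangent Structure}

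Our last goal is a converse to Theorem \ref{main}. Let $\X$ be a codifferential category in which idempotents split. By Section \ref{bipsec}, we may use $R=\sS(0)$, square-zero extensions, and the tangent structure $\sW$. We will construct coequalizers of $R$-modules by applying $\sL$ twice. One of the two applications is isolated in the following lemma, whose proof is arranged so as to avoid subtraction. In calculations we leave the maps $j$ implicit.

\begin{lemma}\label{point}
Suppose that all tangent algebras exist, and let $\chi:A\to R$ be an algebra map. Then there are an algebra $Q$ and an $R$-linear map $q:A\to Q$ such that:
\begin{enumerate}
\item[(i)] $q(ab)=\chi(a)q(b)+\chi(b)q(a)$;
\item[(ii)] to each algebra $G$ and each $\sS$-derivation $\delta:A\to G$ along $\chi\kappa_G$ one can assign an algebra map $\theta_\delta:Q\to G$ with $q\theta_\delta=\delta$, in such a way that $\theta_{\delta k}=\theta_\delta k$ for all algebra maps $k:G\to G'$.
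\end{enumerate}
\end{lemma}
\begin{proof}
Regard $R$ as an $A$-module through $\chi$, and put $A'=A\ltimes R$ and $t=(0,1):K\to A'$. Identifying $A$ with the first summand, we have $at=\chi(a)t$ and $t^2=0$. Let $Q=\sL A'$. Applying the $R$-linear derivation $\partial$ to these relations gives
\[a\,\partial t+t\,\partial a=\chi(a)\,\partial t,\qquad 2t\,\partial t=0.\]
Define $q(a)=(\partial t)^2\,\partial a$. This map is $R$-linear, and
\begin{align*}
q(ab)&=(\partial t)^2(a\,\partial b+b\,\partial a)+2t\,\partial t\,\partial a\,\partial b\\
&=\partial t\,\partial b\,(a\,\partial t+t\,\partial a)+\partial t\,\partial a\,(b\,\partial t+t\,\partial b)\\
&=\chi(a)q(b)+\chi(b)q(a).
\end{align*}
Given $\delta$, Lemma \ref{der}(ii) shows that $\pi_0\delta+\pi_1\kappa_G:A'\to G$ is an $\sS$-derivation along $\pi_0\chi\kappa_G$. Let $\theta_\delta$ be the algebra map that it induces. It sends $\partial t$ to $1$ and $\partial a$ to $\delta(a)$, so $q\theta_\delta=\delta$. The equation $\theta_{\delta k}=\theta_\delta k$ follows from uniqueness in the universal property of $\sL A'$.
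\end{proof}

\begin{proposition}\label{coeq}
If all tangent algebras exist, then the category of $R$-modules has coequalizers.
\end{proposition}
\begin{proof}
Let $f,g:M\to N$ be $R$-linear. Put $C=R\ltimes(R\oplus R)$, with constants $x=(0,1,0)$ and $y=(0,0,1)$. Make $M\oplus N$ into a $C$-module by
\[(r,r_1,r_2)(m,n)=(rm,\ rn+r_1f(m)+r_2g(m)),\]
and put $B=C\ltimes(M\oplus N)$. In $B$ we have $xm=f(m)$ and $ym=g(m)$. Let $A=\sL B$. The algebra map
\[B\to\sW R,\qquad (r,r_1,r_2,m,n)\mapsto(r,r_1+r_2),\]
induces an algebra map $\chi:A\to R$. It sends $\partial x$ and $\partial y$ to $1$, and it sends $x$, $y$, $m$, and $\partial m$ to $0$. Take $q:A\to Q$ from Lemma \ref{point}, and define an $R$-linear map $w:N\to Q$ by $w(n)=q(\partial n)$. Then
\[w(f(m))=q(x\,\partial m+m\,\partial x)=q(m)=q(y\,\partial m+m\,\partial y)=w(g(m)).\]
So $fw=gw$.

Now let $G$ be an algebra and let $h:N\to G$ be $R$-linear, with $fh=gh$. The map $M\oplus N\to\sW G$ given by $(m,n)\mapsto(h(f(m)),h(n))$ is $C$-linear, where $x$ and $y$ both act on $\sW G$ as $(0,1)$. It therefore induces an algebra map $B\to\sW G\ltimes\sW G=\sW^2G$. Composing with the canonical flip gives the algebra map
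\[B\to\sW(\sW G),\qquad(r,r_1,r_2,m,n)\mapsto\big((r,h(f(m))),\ (r_1+r_2,h(n))\big).\]
Its transpose $A\to\sW G$ has first component $\chi\kappa_G$. The second component is thus an $\sS$-derivation $\delta_h$ along $\chi\kappa_G$, and $\delta_h(\partial n)=h(n)$. Hence $w\theta_{\delta_h}=h$. This construction is natural in $G$.

For an $R$-module $V$ and an $R$-linear map $h:N\to V$ with $fh=gh$, apply the construction to $h\iota_1:N\to R\ltimes V$ and compose the result with $\pi_1$. We obtain an $R$-linear map $\hat h:Q\to V$ such that
\[w\hat h=h,\qquad \widehat{hk}=\hat hk\quad\text{for all $R$-linear }k:V\to V'.\]
In particular, $e=\hat w$ satisfies $we=w$ and $ee=\widehat{we}=e$. Split it in $R$-modules as $e=\rho\sigma$ with $\sigma\rho=1$. Every $h$ as above factors as $h=(w\rho)(\sigma\hat h)$. If also $h=w\rho k$ with $k$ an $R$-linear map, then $\hat h=e\rho k=\rho k$, and so $k=\sigma\hat h$. Thus $w\rho$ is the coequalizer of $f$ and $g$.
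\end{proof}

Since algebra maps are $R$-linear, $M\mapsto\sS M$ defines an endofunctor of the category of $R$-modules. Dually, $\oc$ defines an endofunctor of the category of $\oc(0)$-comodules.

\begin{theorem}\label{converse}
Let $\X$ be a differential category in which idempotents split, and consider the following conditions:
\begin{enumerate}
\item[(a)] $\X^\oc$ has coreflexive equalizers;
\item[(b)] $\X^\oc$ has a standard tangent structure;
\item[(c)] the category of $\oc(0)$-comodules has equalizers.
\end{enumerate}
Then (a) implies (b), and (b) implies (c). If the endofunctor $\oc$ of $\oc(0)$-comodules preserves coreflexive equalizers, then all three conditions are equivalent.
\end{theorem}
\begin{proof}
The two implications are Theorem \ref{main} and Proposition \ref{coeq}. For the last claim we again work dually. Take a reflexive pair of algebra maps into $(A,\nu_A)$, and let $\pi:A\to Q$ be its coequalizer in $R$-modules. By assumption, $\sS\pi$ and $\sS^2\pi$ are also coequalizers in $R$-modules. So there is an $R$-linear map $\nu_Q:\sS Q\to Q$ with $\sS(\pi)\nu_Q=\nu_A\pi$, and cancelling $\sS^2\pi$ gives $\mu\nu_Q=\sS(\nu_Q)\nu_Q$.

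The unit law needs a separate argument, as $\eta$ need not be $R$-linear. Let $\lambda'_M:\sS M\to\sS M$ be the $\sS$-derivation along $\so_M\kappa_{\sS M}$ that extends $\eta_M$. By the uniqueness in Lemma \ref{der}(iii), $\lambda'$ is natural, $\lambda'_A\nu_A=\lambda_A$, and $\lambda_A\pi=\sS(\pi)\lambda_Q$. Hence
\[\sS(\pi)\lambda'_Q\nu_Q=\lambda'_A\nu_A\pi=\sS(\pi)\lambda_Q.\]
All of these maps are $R$-linear, so $\lambda'_Q\nu_Q=\lambda_Q$. Precomposing with $\eta$ gives $\eta\nu_Q=1$.

Thus $Q$ is an algebra. Its induced $R$-action is the given one, because $\nu_Q$ is linear for both actions and is a split epimorphism in $\X$. Finally, an algebra map out of $A$ that coequalizes the pair has a unique $R$-linear factorization through $\pi$. Cancelling $\sS\pi$ shows that this factorization is an algebra map.
\end{proof}

For a monoidal modality we have $\oc(0)\cong K$, so (c) says that $\X$ has equalizers. In dual terms, the preservation hypothesis holds, for example, when $\sS M=\coprod_nM^{\otimes n}/\Sigma_n$ and $\otimes$ preserves coequalizers in each variable.

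\begin{example} Let $k$ be a field. In both of the following examples $\sS=\Sym$.
\begin{enumerate}
\item Negatives do not ensure a standard tangent structure. Let $\X$ be the category of free modules over $\Lambda=k[t]/(t^2)$. Idempotents split, since projective modules over a local ring are free. A coequalizer of $t,0:\Lambda\to\Lambda$ would be a free module $Q$ with $\dim_k\mathrm{Hom}_\Lambda(Q,\Lambda)=1$, which is impossible. So $(\X^\sS)^{op}$ has no standard tangent structure.
\item Without split idempotents, (b) does not imply (a). Let $\X$ consist of the pairs of vector spaces that are either both zero, or both nonzero with the same value of $\max(\dim,\aleph_0)$, with all structure defined componentwise. For a commutative $k$-algebra $A$, the value at $A$ of the left adjoint of $\sW_n$ has $A$ as an algebra retract and is a quotient of $\Sym(A^{\oplus(n+1)})$. So these adjoints restrict to $\X^\sS$, and $(\X^\sS)^{op}$ has a standard tangent structure. However, when $V$ has uncountable dimension, the retract $(k,\Sym V)$ of $(\Sym V,\Sym V)$ is missing. By Proposition \ref{closed}(ii), $\X^\sS$ does not have reflexive coequalizers.
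\end{enumerate}
\end{example}

\section{Conclusion}

Coreflexive equalizers alone make the coalgebras of a differential category into a tangent category, and they supply the biproducts that the construction needs. Without them the conclusion can fail, as it does in the relational model.

We have not determined whether (b) implies (a) in Theorem \ref{converse} when idempotents split but no preservation property of $\oc$ is assumed. Theorem \ref{rel} raises a more concrete question as well: which cocommutative comonoids in $\REL$ do have tangent bundles, and which have all of their iterated tangent bundles?

\begin{thebibliography}{99}
\bibitem{BCLS} R.~F. Blute, J.~R.~B. Cockett, J.-S.~P. Lemay, R.~A.~G. Seely. Differential categories revisited. \emph{Applied Categorical Structures} 28 (2020). arXiv:1806.04804.
\bibitem{BCS06} R.~F. Blute, J.~R.~B. Cockett, R.~A.~G. Seely. Differential categories. \emph{Mathematical Structures in Computer Science} 16 (2006).
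\bibitem{BCS09} R.~F. Blute, J.~R.~B. Cockett, R.~A.~G. Seely. Cartesian differential categories. \emph{Theory and Applications of Categories} 22 (2009).
\bibitem{BLO} R.~Blute, R.~B.~B. Lucyshyn-Wright, K.~O'Neill. Derivations in codifferential categories. \emph{Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle Cat\'egoriques} 57 (2016). Numbering as in arXiv:1505.00220.
\bibitem{CC} J.~R.~B. Cockett, G.~S.~H. Cruttwell. Differential structure, tangent structure, and SDG. \emph{Applied Categorical Structures} 22 (2014).
\bibitem{CLL} R.~Cockett, J.-S.~P. Lemay, R.~B.~B. Lucyshyn-Wright. Tangent categories from the coalgebras of differential categories. \emph{CSL 2020}. Numbering as in arXiv:1910.05617.
\bibitem{ILL} S.~Ikonicoff, M.~Lanfranchi, J.-S.~P. Lemay. The Rosick\'y tangent categories of algebras over an operad. arXiv:2303.05434.
\bibitem{Joh} P.~T. Johnstone. Adjoint lifting theorems for categories of algebras. \emph{Bulletin of the London Mathematical Society} 7 (1975).
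\bibitem{LMMP} J.~Laird, G.~Manzonetto, G.~McCusker, M.~Pagani. Weighted relational models of typed lambda-calculi. \emph{LICS 2013}.
\bibitem{Lem} J.-S.~P. Lemay. Convenient antiderivatives for differential linear categories. arXiv:1808.08513.
\bibitem{LS} J.-S.~P. Lemay, C.~Sava. Derivations as algebras. arXiv:2602.16381.
\bibitem{Lin} F.~E.~J. Linton. Coequalizers in categories of algebras. In \emph{Seminar on Triples and Categorical Homology Theory}, Lecture Notes in Mathematics 80, Springer (1969).
\bibitem{Reid} I.~Reid. Tangent structures in $C^\infty$-algebraic geometry. arXiv:2612.30907.
\bibitem{Ros} J.~Rosick\'y. Abstract tangent functors. \emph{Diagrammes} 12 (1984).
\bibitem{Sch} A.~Schalk. What is a categorical model for linear logic? Lecture notes, University of Manchester (2004).
\end{thebibliography}

\appendix
\section{The Interchange Rule in Theorem \ref{extend}}\label{app}

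We keep the notation $P=R\otimes Y$ and $r:\sS P\to\sS Y$ of \eqref{rs}. Let
\begin{align*}
m_1&:\sS Y\otimes P\to\sS Y\otimes Y,\\
m'&:\sS Y\otimes Y\otimes P\to\sS Y\otimes Y\otimes Y,\\
m_2&:\sS Y\otimes P\otimes P\to\sS Y\otimes Y\otimes Y
\end{align*}
be the maps that let every factor $R$ act on $\sS Y$ and keep the factors $Y$ in order. Then $m_2=(m_1\otimes1)m'$. Since $R$ is commutative, we also have $m_2(1\otimes\tau_{Y,Y})=(1\otimes\tau_{P,P})m_2$.

Both $r\sd_Y$ and $\sd_P(r\otimes1)m_1$ are $\sS$-derivations along $r$, and both restrict along $\eta_P$ to $\kappa_{\sS Y}\otimes1_Y$. By Lemma \ref{der}(iii), they are equal. Moreover, the $R$-linearity of $\sd_Y$ gives $m_1(\sd_Y\otimes1_Y)=(\sd_Y\otimes1_P)m'$. Therefore
\begin{align*}
r\sd_Y(\sd_Y\otimes1)&=\sd_P(r\otimes1)m_1(\sd_Y\otimes1)\\
&=\sd_P(r\sd_Y\otimes1)m'\\
&=\sd_P(\sd_P\otimes1)(r\otimes1\otimes1)m_2.
\end{align*}
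By [cd.5] at the object $P\in\X$, the last expression is unchanged by postcomposition with $1\otimes\tau_{Y,Y}$. Precomposing with the section $s$ of $r$ gives [cd.5] at $Y$. \qed

\end{document}
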